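\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\step}[1]{\medskip\noindent\underline{Step #1:}}

\begin{document}

\title{Suns and Acyclicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Vlasov, a closed subset of a finite-dimensional normed space is a sun whenever all its sets of nearest points are acyclic. We settle the question of the converse. It holds for every norm in dimension three, where a sun meets each closed ball in an empty or acyclic set. It fails in every dimension from four on, where a set of nearest points can be disconnected. For strict suns it holds in all finite dimensions. The positive results come from assembling chains inside a family of slices, as in Balreira's work on global inversion, together with a rigidity lemma for Lipschitz functions ruled by lines.
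\end{abstract}

\section{Introduction}

Let $M$ be a non-empty closed subset of a finite-dimensional real normed space $X$. Write $d(x)$ for the distance from $x$ to $M$, and $P(x)$ for the set of points of $M$ nearest to $x$. A point $y\in P(x)$ is \emph{luminous} for $x$ if
\[
y\in P\bigl(y+\lambda(x-y)\bigr)\quad\text{for all }\lambda\ge0 .
\]
Following Efimov and Stechkin \cite{ES}, $M$ is a \emph{sun} if every $x\notin M$ has a luminous point. It is a \emph{strict sun} if all nearest points are luminous. For a smooth norm the suns are the closed convex sets. For other norms they need not be convex, and one would like to recognize them by their topology. The classical result is Vlasov's theorem \cite{Vl}, which says that $M$ is a sun provided
\begin{equation}\label{eq:Vlasov}
P(x)\text{ is acyclic for every }x\in X .
\end{equation}

Whether every sun satisfies \eqref{eq:Vlasov} is a long-standing problem, studied in particular by Brown \cite{Br87,Br88,Br02}. The answer is yes in the plane, in $\ell^\infty_n$, and in Brown's $(BM)$-spaces (see \cite{BH83,BH84,Br87}). For an arbitrary norm, Koshcheev \cite{Ko} showed that suns are connected, and Brown \cite{Br88} that they are path connected and locally path connected. Alimov \cite{Al} proved that $P(x)$ is contractible for \emph{strict} suns in dimension at most three. As far as we know, it has remained open in every dimension $n\ge3$ whether the intersection of a sun with a ball is even connected. We refer to \cite{AT16,AT21} for accounts of the subject.

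We show that the answer depends on the dimension.

\begin{thm}\label{thm:main}
For a non-empty closed set $M$ in a normed space of dimension at most three, the following are equivalent:
\begin{itemize}
\item[(i)] $M$ is a sun;
\item[(ii)] $P(x)$ is acyclic for every $x$;
\item[(iii)] the intersection of $M$ with every closed ball is empty or acyclic.
\end{itemize}
\end{thm}

\begin{thm}\label{thm:example}
In every dimension $n\ge4$ there are a polyhedral norm, a sun $M$ and a point $x$ for which $P(x)$ is disconnected. Moreover, every non-empty finite simplicial complex has the homotopy type of a set $P(x)$, for some sun in some finite-dimensional space.
\end{thm}

\begin{thm}\label{thm:strict}
In any finite-dimensional normed space, the intersection of a strict sun with a closed ball is empty or acyclic.
\end{thm}

The route to acyclicity is taken from Balreira \cite{Ba}. To invert a local diffeomorphism, he chooses chains in the pre-images of hyperplanes and spreads them over the cells of a fine triangulation. The mismatches between neighboring cells are filled inside those pre-images, which are acyclic by hypothesis, and an intersection or linking number gives the conclusion. In our setting the role of the pre-images is played by the slices
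\begin{equation}\label{eq:W}
W_r(z)=\{x\in X:\ \|x-z\|<r<d(x)\},\qquad z\notin M,\ r>0 .
\end{equation}
These are the centers of the balls of radius $r$ that miss $M$ and contain $z$ in their interior. In Section~\ref{sec:acyclic} we assemble such centers along a cycle, and use them to unlink the cycle from the intersection of $M$ with a ball. Unlike in \cite{Ba}, nothing is assumed about the slices. Section~\ref{sec:conn} proves that they are connected in dimension three.

\section{Preliminaries}

We denote by $B$ and $S$ the closed unit ball and the unit sphere of $X$, by $B^*$ the unit ball of the dual space, and by $B(x,r)$ the closed ball with center $x$ and radius $r$. For $a\in S$, the set
\[
J(a)=\{p\in B^*:\ p(a)=1\}
\]
is a face of $B^*$. The usual formula for the directional derivative of a norm reads
\begin{equation}\label{eq:derivative}
\lim_{s\to+\infty}\bigl(\|v+sa\|-s\bigr)=\max_{p\in J(a)}p(v).
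\end{equation}

A non-empty compact set is \emph{acyclic} if it has the integral \v Cech cohomology of a point. If $\dim X=n$ and $K\subset X$ is compact and non-empty, Alexander duality \cite[Ch.~6]{Sp} gives
\begin{equation}\label{eq:Alexander}
\widetilde H_j(X\setminus K)\cong\check H^{\,n-1-j}(K).
\end{equation}

Putting $u=(x-y)/d(x)$ in the definition, we see that $M$ is a sun if and only if every $x\notin M$ admits $u\in S$ with
\begin{equation}\label{eq:ray}
d(x+su)=d(x)+s\qquad\text{for all }s\ge-d(x).
\end{equation}
It follows that if $M$ is a sun in $X$, then $M\times\R$ is a sun in $X\times\R$ with the norm $\max(\|x\|,|t|)$. Its intersections with balls are those of $M$, multiplied by an interval.

Finally, let $h:X\to\R$ be $1$-Lipschitz. A line $x+\R u$, with $u\in S$, is \emph{calibrated with direction $u$} if $h(x+su)=h(x)+s$ for all $s\in\R$. We call $h$ \emph{ruled} if every point lies on a calibrated line. We call $h$ \emph{ruled near $x_0$} if there is $\delta>0$ such that each $x\in B(x_0,\delta)$ admits $u\in S$ with $h(x+su)=h(x)+s$ for $|s|\le\delta$. In that case, by compactness of $S$, every locally uniform limit of the functions
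\begin{equation}\label{eq:blowup}
v\longmapsto\frac{h(x_0+\eps_kv)-h(x_0)}{\eps_k},\qquad \eps_k\downarrow0,
\end{equation}
is ruled.

\section{Connectedness}\label{sec:conn}

By \eqref{eq:ray}, the distance function of a sun is ruled near every point outside the sun. In dimension three this local property already forces connectedness.

\begin{thm}\label{thm:conn}
Let $\dim X=3$, let $N\subset X$ be a non-empty closed set with distance function $\rho$, and let $0<R<R'$. If $\rho$ is ruled near every point at which $0<\rho<R'$, then $N\cap B(z,R)$ is empty or connected for every $z\in X$.
\end{thm}

We apply the theorem both to a sun and to the set of points far from it.

\begin{corollary}\label{cor:conn}
Let $M$ be a sun in a three-dimensional normed space. Then $M$ meets every closed ball in an empty or connected set, and all the slices $W_r(z)$ are non-empty and connected.
\end{corollary}

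\begin{proof}
For the first assertion take $N=M$. For the second, fix $z\notin M$ and let $u$ be given by \eqref{eq:ray} at $z$. Then $z+su\in W_r(z)$ whenever $\max(0,r-d(z))<s<r$.

For $R'>0$, let $N=\{d\ge R'\}$. Its distance function satisfies $\rho\ge R'-d$, and \eqref{eq:ray} gives equality where $0<d\le R'$. Hence $\{0<\rho<R'\}=\{0<d<R'\}$, and $\rho=R'-d$ is ruled near each point of this set. By Theorem~\ref{thm:conn}, the sets
\[
\{d\ge r+1/k\}\cap B(z,r-1/k),\qquad k>1/r,
\]
are empty or connected. They increase to $W_r(z)$.
\end{proof}

To prove Theorem~\ref{thm:conn}, we suppose that the intersection falls into two pieces and look for a nearly optimal ball meeting both. Comparing two pieces through a small ball is in the spirit of \cite{Ko,Br88}, and the penalization we use is standard in the theory of viscosity solutions. Magnifying $\rho$ at the center of that ball produces a ruled function that contradicts the next lemma.

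\begin{lemma}\label{lem:ruled}
Let $\dim X=3$, let $h:X\to\R$ be ruled, and let $q\in X^*$ with $\|q\|<1$. Then the set $\{h<q\}$ is connected.
\end{lemma}

The lemma is proved in Section~\ref{sec:ruled}. We first deduce the theorem from it.

\subsection{Proof of Theorem~\ref{thm:conn}}

Suppose that $N\cap B(z,R)$ is disconnected. By compactness there is $\delta>0$, with $R+\delta<R'$, such that $N\cap B(z,R+\delta)$ is the union of two disjoint compact sets $N_1,N_2$, both meeting $B(z,R)$. Let $\rho_i$ be the distance to $N_i$. On the open set
\[
\Omega=\{x:\ \rho(x)+\|x-z\|<R+\delta\}
\]
all nearest points lie in $B(z,R+\delta)$, so $\rho=\min(\rho_1,\rho_2)$ there. The function $m=\max(\rho_1,\rho_2)$ is positive everywhere, and $m(z)\le R$.

Choose $\eps>0$ and $0<\theta<1$ with $(R+2\eps)/\theta<R+\delta$. Mollifying the norm gives a smooth $1$-Lipschitz function $\nu$ that differs from the norm by at most $\eps$. Let $x_0$ minimize $m(x)+\theta\nu(x-z)$ over $X$. Comparison with $x=z$ gives
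\[
m(x_0)+\theta\|x_0-z\|\le R+2\eps .
\]
Hence $m(x_0)+\|x_0-z\|<R+\delta$, and in particular $x_0\in\Omega$. Let $q$ be $-\theta$ times the differential of $\nu$ at $x_0-z$. Then $\|q\|<1$, and
\begin{equation}\label{eq:subgradient}
m(x_0+v)\ge m(x_0)+q(v)-o(\|v\|)\qquad\text{as }v\to0 .
\end{equation}
If $\rho_1(x_0)>\rho_2(x_0)$, then $m$ decreases at unit rate as $x_0$ moves toward a nearest point of $N_1$, which contradicts \eqref{eq:subgradient}. The same holds with the indices exchanged. Therefore $\rho_1(x_0)=\rho_2(x_0)=\rho(x_0)\in(0,R')$.

By the Arzel\`a--Ascoli theorem, the rescalings \eqref{eq:blowup} of $\rho_1$ and $\rho_2$ at $x_0$ converge, along a common sequence, to functions $h_1$ and $h_2$. The function $h=\min(h_1,h_2)$ is a limit of rescalings of $\rho$, so it is ruled. By \eqref{eq:subgradient} we have $\max(h_1,h_2)\ge q$. Thus $\{h<q\}$ is the disjoint union of the open sets $\{h_1<q\}$ and $\{h_2<q\}$. Neither is empty: if the unit vector $v$ points from $x_0$ to a nearest point of $N_i$, then $h_i(v)=-1<q(v)$. This contradicts Lemma~\ref{lem:ruled}. \qed

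\subsection{Ruled Functions and the Faces of the Unit Ball}\label{sec:ruled}

We now prove Lemma~\ref{lem:ruled}. Put $f=h-q$, and write $\bar p=p-q$ for $p\in X^*$. Suppose that $\{f<0\}$ is the union of two disjoint non-empty open sets $D_1,D_2$. Along a calibrated line, $f$ increases at a positive constant rate. So the line meets $\{f<0\}$ in a half-line, and therefore \emph{meets exactly one of $D_1,D_2$}.

The plan is to sort the directions of calibrated lines into two types, to show that finitely many directions suffice, and then to compare the faces of $B$ that they determine.

\step{0} \emph{Directions and types.} Let $L$ be the set of extreme points of $B$ that are directions of calibrated lines. Every point $x$ lies on a calibrated line with direction in $L$. To see this, let $x+\R u$ be calibrated, and write $u=\lambda u'+(1-\lambda)u''$ with $u'$ extreme, $u''\in B$ and $0<\lambda\le1$. For $s>0$,
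\[
h(x+su')\ge h(x+su/\lambda)-s(1-\lambda)/\lambda=h(x)+s .
\]
Similarly $h(x-su')\le h(x)-s$, so $x+\R u'$ is calibrated.

Call $a\in S$ \emph{descending} if there is $C>0$ with $h(-sa)\le C-s$ for all $s\ge0$. All points of $L$ are descending. If $a$ is descending, then $h(v)\le C-s+\|v+sa\|$, and \eqref{eq:derivative} gives
\begin{equation}\label{eq:upper}
h(v)\le C+\max_{p\in J(a)}p(v)\qquad\text{for all }v\in X .
\end{equation}
Hence $f<0$ on the convex set
\[
\Gamma_a=\{v:\ \bar p(v)<-C\text{ for all }p\in J(a)\},
\]
which contains $y-sa$ for every $y\in X$ and all large $s$. We say that $a$ has \emph{type $i$} if $\Gamma_a\subset D_i$. This does not depend on the choice of $C$. A calibrated line meets $D_i$ exactly when its direction has type $i$, so $L$ contains points of both types. We need three facts.

\begin{itemize}
\item[(A)] \emph{If $u\in L$ and $a$ is descending, then $p(u)=1$ for some $p\in J(a)$.}
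\item[(B)] \emph{If $a,b$ are descending and of different types, then $q\in\conv(J(a)\cup J(b))$.}
\item[(C)] \emph{If $u$ is an isolated point of $L$, then there is $w\ne u$ in the closure of $L$ such that all points of $[u,w]$ are descending and of the same type.}
\end{itemize}

For (A), apply \eqref{eq:upper} along a calibrated line with direction $u$ and let the parameter tend to $+\infty$. If (B) failed, separation would give $v$ with $\bar p(v)<0$ for all $p\in J(a)\cup J(b)$. A large multiple of $v$ would then lie in $\Gamma_a\cap\Gamma_b$, which is empty.

For (C), say $u$ has type $1$, and fix $y\in D_2$. For large $k$, the point $x_k=y-ku$ lies in $D_1$. Let $w_k\in L$ be the direction of a calibrated line through $x_k$. This line cannot contain $y$, so $w_k\neq u$. Since $u$ is isolated, a subsequence of $(w_k)$ tends to some $w\ne u$. For $0\le\alpha\le k$ and $\beta\ge0$,
\[
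h(-\alpha u-\beta w_k)\le h(x_k-\beta w_k)+\|y\|+k-\alpha\le C'-\alpha-\beta ,
\]
with $C'$ independent of $k,\alpha,\beta$. In the limit, $h(-sa)\le C'-s$ for all $a\in[u,w]$ and $s\ge0$. As $h$ is $1$-Lipschitz, this forces $\|a\|=1$, and each such $a$ is descending. For large $s$ the segment $-s[u,w]$ lies in $\{f<0\}$, so the type is constant along $[u,w]$. This proves (C).

If $a$ is the midpoint of a non-degenerate segment in $S$, then $J(a)$ is a point or a segment, because $\dim X=3$. For such $a$, the functional in (A) can be taken to be an endpoint of $J(a)$. We shall also use that a line contains at most two extreme points of $B$.

\step{1} \emph{The set $L$ is finite.} Suppose that it is infinite. By (A), the segment joining any two points of $L$ lies in $S$. Five points of $L$ thus give a drawing of the complete graph $K_5$ on the $2$-sphere $S$. Since the points are extreme, no segment passes through a third point, and adjacent segments meet only at their common end. As $K_5$ is not planar, two segments with four distinct endpoints $a_1,\dots,a_4$ cross. Let $p$ be a supporting functional at the crossing point. Then $\Phi=B\cap\{p=1\}$ is a two-dimensional face containing $a_1,\dots,a_4$.

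We claim that $L\setminus\Phi$ is finite. Identify $x\in X$ with $(x,1)\in X\times\R$, so that affine functions become linear, and let $\ell_0=1-p$. For distinct $w,w'\in L\setminus\Phi$, the vector
\[
o=\ell_0(w)\,w'-\ell_0(w')\,w
\]
represents the point, possibly at infinity, where the line $ww'$ meets the plane of $\Phi$. Fix $i$. By (A) there are non-zero affine functions $\ell,\ell'\ge0$ on $B$, the first vanishing at $a_i$ and $w$, the second at $a_i$ and $w'$. Neither vanishes identically on $\Phi$, and $\ell(o)\ge0\ge\ell'(o)$. Some convex combination of the two vanishes at $o$. Hence each $a_i$ lies on a supporting line of the quadrilateral $\conv\{a_1,\dots,a_4\}$ that passes through $o$.

Unless $o$ is a vertex, there are at most two such lines, and each contains at most two vertices. So $o$ is either a vertex or the intersection of lines $a_ia_j$ and $a_ka_l$ with distinct indices. This leaves finitely many possibilities for $o$. For fixed $w$, it leaves finitely many for $w'$, and the claim follows.

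Thus $L\cap\Phi$ is infinite. Suppose there is $u\in L\setminus\Phi$. It is isolated in $L$, so (C) gives a segment $[u,w]$ of descending points. Apply (A) to its midpoint. We find that $L$ lies in the union of at most two planes through $u$. Each of them meets $\Phi$ in at most two extreme points, a contradiction. Hence $L\subset\Phi$.

Now let $g=h-p$. It is constant on calibrated lines with direction in $L$. Also $g(x+v)\le g(x)$ for all $v$ in the cone over $\Phi$, since $\|v\|=p(v)$ there. Let $x+\R u$ and $x'+\R u'$ be calibrated, where $u,u'\in L$ and $(u+u')/2$ is in the relative interior of $\Phi$. For large $s$ the vector $(x'+su')-(x-su)$ lies in the cone over $\Phi$, so $g(x')\le g(x)$. By symmetry, $g(x')=g(x)$.

For a given $u\in L$, the condition on the midpoint holds for all $u'\in L$ with at most three exceptions. As $L$ is infinite, any two points of $L$ have a common partner $u'$, and so $g$ is constant. Then $\{f<0\}$ is a half-space, contrary to our assumption. Therefore $L$ is finite.

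\step{2} \emph{Edges of different types lie in a common face.} By an \emph{edge} we mean a segment $E=[u,w]$, with distinct $u,w\in L$, whose points are all descending and of one type. By (C) and Step~1, every point of $L$ is an endpoint of an edge. Write $J_E=J(u)\cap J(w)$ and $\Gamma_E$ for the sets $J(a)$ and $\Gamma_a$ attached to the midpoint $a$ of $E$.

Let $E=[u,w]$ have type $1$ and $E'=[u',w']$ have type $2$. The four endpoints are distinct. Suppose that $J_E\cap J_{E'}=\emptyset$, so that no member of $J_E$ equals $1$ at both $u'$ and $w'$. By (A), one member of $J_E$ equals $1$ at $u'$ but not at $w'$, and another equals $1$ at $w'$ but not at $u'$. The same is true with $E$ and $E'$ exchanged. So the four points are affinely independent, and any three of them lie in a supporting plane of $B$. Then $B$ is a tetrahedron, which is impossible because $B=-B$.

Hence there is $p\in J_E\cap J_{E'}$. The face $B\cap\{p=1\}$ contains four extreme points, so it is two-dimensional. It follows that $p$ is the only common member of $J_E$ and $J_{E'}$, and that it is an extreme point of $B^*$. Write $J_E=[p,p_1]$ and $J_{E'}=[p,p_2]$. By (B), $q$ is a convex combination of $p,p_1,p_2$. Since $\|q\|<1$, it belongs to neither $J_E$ nor $J_{E'}$. Thus both segments are non-degenerate, and
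\begin{equation}\label{eq:relation}
\lambda_0\bar p+\lambda_1\bar p_1+\lambda_2\bar p_2=0\qquad\text{with }\lambda_0\ge0,\quad\lambda_1,\lambda_2>0 .
\end{equation}
Every functional on the line through $J_E$ equals $1$ at $u$, so $q$ is not on that line. Likewise it is not on the line through $J_{E'}$. By \eqref{eq:relation}, the affine plane spanned by $q$ and $J_E$ coincides with the one spanned by $q$ and $J_{E'}$.

\step{3} \emph{The contradiction.} Step~2 applies to every pair of edges of different types. So all the segments $J_E$ lie in a single plane through $q$. This plane cuts $B^*$ in a planar convex body $Q$ having $q$ in its interior, and each $J_E$ is a side of $Q$, that is, a one-dimensional face.

If $u$ is an endpoint of $E$, then $Q\cap J(u)$ is a proper face of $Q$ containing $J_E$, so it equals $J_E$. By (A) it meets $J_F$ for every edge $F$. Thus the sides $J_E$ intersect pairwise, and there are at most three of them. By Step~2, edges of different types give different sides. Therefore one of the types, say type $2$, gives only one side.

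Choose $E$ and $E'$ as in Step~2. Every $u\in L$ of type $2$ then satisfies $p(u)=p_2(u)=1$, whence
\[
\bar p(u)=\bar p_2(u)>0 .
\]
Use the same constant $C$ for $\Gamma_E$ and $\Gamma_{E'}$, and let $t>C$. As $\bar p$ and $\bar p_2$ are linearly independent, there is $v$ with $\bar p(v)=-2t$ and $\bar p_2(v)=-t$. This point lies in $\Gamma_{E'}\subset D_2$.

Take a calibrated line through $v$ with direction in $L$. The direction has type $2$, so the line contains a point $v'$ with $\bar p(v')=-2C$ and $\bar p_2(v')=t-2C$. By \eqref{eq:relation},
\[
\lambda_1\bar p_1(v')=2C\lambda_0-\lambda_2(t-2C).
\]
For large $t$ we get $\bar p_1(v')<-C$, so $v'\in\Gamma_E\subset D_1$. The line meets both $D_1$ and $D_2$. This contradiction proves Lemma~\ref{lem:ruled}. \qed

\subsection{Proof of Theorem~\ref{thm:example}}

The tetrahedron excluded in Step~2 can occur as a \emph{facet} of a four-dimensional ball, and this suggests the examples.

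Let $\Delta$ be a simplicial complex with vertex set $\{1,\dots,k\}$. We count $\emptyset$ as a face and assume that $\Delta$ is not a simplex, which is no restriction on its homotopy type. Give $X=\R^{2k}$ the coordinates $x_i^+,x_i^-$. Let $\sigma(x)$ be the sum of all coordinates, and let $m_i(x)=\max(x_i^+,x_i^-)$. Define
\[
\|x\|=\max\Bigl(\max_i|x_i^\pm|,\ \frac{|\sigma(x)|}{2k-1}\Bigr),\qquad
M=\bigl\{x:\ \sigma(x)\le1,\ \{i:m_i(x)>0\}\in\Delta\bigr\}.
\]
Let $\varphi(x)$ be the least $t\in\R$ such that $\{i:m_i(x)>t\}\in\Delta$, and put
\[
D(x)=\max\Bigl(\varphi(x),\ \frac{\sigma(x)-1}{2k-1}\Bigr).
\]
Then $M=\{D\le0\}$, which is closed. If $y\in M$, the set $\{i:m_i(x)>\|x-y\|\}$ is contained in the face $\{i:m_i(y)>0\}$, so $\varphi(x)\le\|x-y\|$. Also $\sigma(x)-1\le(2k-1)\|x-y\|$. Hence $d\ge D$.

Let $x\notin M$, and consider the face $\tau=\{i:m_i(x)>\varphi(x)\}$. Choose a vertex $j$ with $\tau\cup\{j\}\in\Delta$; any vertex of $\tau$ will do, or any vertex at all if $\tau=\emptyset$. Let $u$ be the vector whose coordinates are all $1$, except for a $0$ in the position of the smaller of $x_j^+,x_j^-$ (either one, if they are equal). Then $\|u\|=1$ and $\sigma(u)=2k-1$.

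The point $y=x-D(x)u$ satisfies $\sigma(y)\le1$ and $\{i:m_i(y)>0\}\subset\tau\cup\{j\}$. So $y\in M$ and $d(x)=D(x)$. For $s\ge0$ we have $m_i(x+su)=m_i(x)+s$ for every $i$, and therefore $D(x+su)=D(x)+s$. This gives \eqref{eq:ray}, so $M$ is a sun.

Now take $x=(1,\dots,1)$, for which $d(x)=1$. Every $y\in B(x,1)$ has non-negative coordinates and $\sigma(y)\ge1$. It follows that
\[
P(x)=\bigl\{y:\ y_i^\pm\ge0,\ \sigma(y)=1,\ \{i:y_i^++y_i^->0\}\in\Delta\bigr\}.
\]
Transferring each $y_i^-$ linearly to $y_i^+$ is a deformation retraction of $P(x)$ onto a copy of $\Delta$. When $\Delta$ consists of two points, $X$ has dimension four and $P(x)$ is a pair of disjoint segments. Taking products with $\R$ gives examples in all higher dimensions. \qed

\section{Acyclicity}\label{sec:acyclic}

We turn to the higher cohomology of the intersection of $M$ with a ball. The next result transfers information from the slices \eqref{eq:W} to that intersection. It holds for any closed set and in any dimension.

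\begin{thm}\label{thm:transfer}
Let $M$ be a closed set in an $n$-dimensional normed space. Let $r>0$, and suppose that $K=M\cap B(x_0,r)$ is non-empty.
\begin{itemize}
\item[(a)] If $n\ge3$ and $W_r(z)$ is non-empty and connected for every $z\notin M$, then $\check H^{n-1}(K)=\check H^{n-2}(K)=0$.
\item[(b)] If there is a continuous map $\xi:X\setminus M\to X$ with $\xi(z)\in W_r(z)$ for all $z$, then $K$ is acyclic.
\end{itemize}
\end{thm}

By \eqref{eq:Alexander}, we have to unlink cycles from $K$. Each center in a slice supplies a direction in which a point can escape to infinity, and the task is to choose these directions coherently along a cycle.

\subsection{Proof of Theorem~\ref{thm:transfer}}

Call a pair $(x,z)$ \emph{admissible} if $\|x-z\|<r$ and at least one of the inequalities
\[
d(x)>r,\qquad\|z-x_0\|>r
\]
holds. The admissible pairs form an open set. For $z\notin K$, let $A(z)$ be the set of all $x$ with $(x,z)$ admissible. If $z\notin B(x_0,r)$, then $A(z)$ is the open ball of radius $r$ about $z$. Otherwise $z\notin M$ and $A(z)=W_r(z)$.

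\begin{lemma}\label{lem:escape}
If $(x,z)$ is admissible, then $x\ne x_0$, and the ray $z+s(x-x_0)$, $s\ge0$, misses $K$.
\end{lemma}

\begin{proof}
We have $d(x_0)\le r$, so $x=x_0$ would violate both inequalities. Put $v=x-x_0$, and suppose that $z+sv\in K$ for some $s\ge0$. The convex function $\psi(t)=\|z-x+tv\|$ satisfies $\psi(0)<r$ and $\psi(s+1)\le r$. Hence $\psi(s)<r$ and $\psi(1)\le r$. The first inequality gives $d(x)<r$, and the second says that $\|z-x_0\|\le r$. So $(x,z)$ is not admissible.
\end{proof}

Consequently, if $(x(t),z(t))$ is a continuous family of admissible pairs over a compact parameter space, then
\begin{equation}\label{eq:push}
z(t)+s\bigl(x(t)-x_0\bigr),\qquad 0\le s\le T,
\end{equation}
is a homotopy in $X\setminus K$. For large $T$ it ends outside $B(x_0,r)$.

Assume the hypothesis of (a). All the sets $A(z)$, $z\notin K$, are non-empty, open and connected. By Lemma~\ref{lem:escape}, every point of $X\setminus K$ can be joined to the complement of $B(x_0,r)$, so $X\setminus K$ is connected. Let $\gamma$ be a loop in $X\setminus K$. We assemble centers over it as in the first two steps of the construction in \cite{Ba}.

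\step{0} A center that is admissible for one point of $\gamma$ is admissible for all nearby points. So we can subdivide the parameter circle into arcs $I_1,\dots,I_l$, and choose points $x_j$ such that $x_j\in A(\gamma(t))$ for all $t\in I_j$.

\step{1} At the vertex $t_j$ shared by $I_j$ and $I_{j+1}$, with indices taken modulo $l$, two centers $x_j$ and $x_{j+1}$ have been chosen. Both lie in the slice $A(\gamma(t_j))$. We join them by a path inside that slice.

\medskip
These pieces form a loop of admissible pairs. Its second component is $\gamma$, with pauses at the vertices. By \eqref{eq:push}, $\gamma$ is freely homotopic in $X\setminus K$ to a loop outside $B(x_0,r)$. The complement of the ball is simply connected, since $n\ge3$. Thus $\widetilde H_0(X\setminus K)=H_1(X\setminus K)=0$, and (a) follows from \eqref{eq:Alexander}.

For (b), note that $B(x_0,r)\setminus K$ and $M\setminus K$ are disjoint closed subsets of $X\setminus K$. Choose a continuous function $\chi:X\setminus K\to[0,1]$ equal to $1$ on the first set and to $0$ near the second. Then
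\[
x(z)=z+\chi(z)\bigl(\xi(z)-z\bigr)
\]
is continuous on $X\setminus K$, where we set $x(z)=z$ on $M\setminus K$. Every pair $(x(z),z)$ is admissible. By \eqref{eq:push}, every cycle in $X\setminus K$ is homologous to a cycle outside $B(x_0,r)$. Hence $\widetilde H_j(X\setminus K)$ is a quotient of $\widetilde H_j(S^{n-1})$ for every $j$. By \eqref{eq:Alexander}, $\check H^i(K)=0$ for $i>0$, and $\check H^0(K)$ is cyclic. The latter means that $K$ is connected, so $K$ is acyclic. \qed

\subsection{The Assembly of Centers for a Strict Sun}

We prove Theorem~\ref{thm:strict} by constructing the map $\xi$ of Theorem~\ref{thm:transfer}(b), for any $r>0$. Here the mismatches can be filled by convex combinations, for the following reason.

\begin{lemma}\label{lem:convex}
Let $M$ be a strict sun, let $z\notin M$, and let $U(z)=(z-\conv P(z))/d(z)$. Then $d(z+su)=d(z)+s$ for all $u\in U(z)$ and $s\ge0$.
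\end{lemma}

\begin{proof}
Let $y_1,\dots,y_l\in P(z)$ and $u_j=(z-y_j)/d(z)$. For $s\in[0,\infty)^l$ put $z_s=z+\sum s_ju_j$, and let $T$ be the set of those $s$ for which $d(z_s)=d(z)+\sum s_j$. It contains $0$. Since $d$ is $1$-Lipschitz, $T$ is stable under decreasing any coordinate.

If $s\in T$, the triangle inequality shows that each $y_j$ is a nearest point for $z_s$, hence a luminous one. Written out, this says that
\[
(1+\lambda)s+\lambda\,d(z)\,e_j\in T\qquad\text{for all }\lambda\ge0,
\]
where $e_j$ is the $j$-th coordinate vector. So any coordinate of $s$ can also be increased at will, and $T=[0,\infty)^l$.
\end{proof}

For $z\notin M$ put
\[
F(z)=z+\max\bigl(0,\,r-\tfrac12d(z)\bigr)\,U(z).
\]
The set $F(z)$ is compact and convex, and it depends upper semicontinuously on $z$ because $P(z)$ does. By Lemma~\ref{lem:convex}, $F(z)\subset W_r(z)$.

We finish with Cellina's approximate selection argument \cite{Ce}. For each $z\notin M$, choose a convex open set $V_z\supset F(z)$ and a neighborhood $O_z$ of $z$ in $X\setminus M$ such that
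\[
F(z')\subset V_z\subset W_r(z')\qquad\text{for all }z'\in O_z .
\]
Take a locally finite partition of unity $(\chi_j)$ on $X\setminus M$ whose supports form a star refinement of the cover $(O_z)$. Pick $z_j$ in the support of $\chi_j$ and $x_j\in F(z_j)$, and set $\xi=\sum\chi_jx_j$.

Given $z'\notin M$, the point $z'$ and all the $z_j$ with $\chi_j(z')\neq0$ lie in a single $O_z$. Hence $\xi(z')\in V_z\subset W_r(z')$. Theorem~\ref{thm:strict} now follows from Theorem~\ref{thm:transfer}(b). \qed

\section{Final Remarks}

It remains to combine the two preceding sections.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $P(x)=M\cap B(x,d(x))$, (iii) implies (ii). Vlasov's theorem says that (ii) implies (i).

Let $M$ be a sun. After taking products with $\R$ we may assume that $\dim X=3$. Let $K$ be a non-empty intersection of $M$ with a closed ball, which we may take to have positive radius. By Corollary~\ref{cor:conn}, $K$ is connected and all slices are non-empty and connected. Theorem~\ref{thm:transfer}(a) gives $\check H^1(K)=\check H^2(K)=0$, and the higher groups vanish by \eqref{eq:Alexander}. So $K$ is acyclic.
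\end{proof}

Together with Theorem~\ref{thm:example}, this determines the range of the converse of Vlasov's theorem.

\begin{corollary}
Condition \eqref{eq:Vlasov} characterizes the suns of every $n$-dimensional normed space if and only if $n\le3$.
\end{corollary}

The four-dimensional example is simple enough to record on its own. For the norm
\[
\|x\|=\max\bigl(|x_1|,\dots,|x_4|,\tfrac13|x_1+\dots+x_4|\bigr),
\]
the set
\[
\{x_1+\dots+x_4\le1\}\cap\bigl(\{x_1,x_2\le0\}\cup\{x_3,x_4\le0\}\bigr)
\]
is a sun. Its points nearest to $(1,1,1,1)$ form the two segments $[e_1,e_2]$ and $[e_3,e_4]$.

Finally, the symmetry of the ball is essential in Lemma~\ref{lem:ruled}. On the hyperplane $x_1+\dots+x_4=0$, the asymmetric gauge $\max_ix_i$ has a tetrahedron as its unit ball. The function $h=\min\bigl(\max(x_1,x_2),\max(x_3,x_4)\bigr)$ is ruled for this gauge, with directions $(1,1,1,-3)$ and its permutations. Yet $\{h<0\}$ consists of two disjoint wedges.

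\end{document}
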